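\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newcommand\abs[1]{\ensuremath{\lvert #1\rvert}}
\newcommand{\arb}{\operatorname{arb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight bounds on the group vertex-arboricity that forces a subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a subset of an abelian group $\Gamma$ with $\abs{\Gamma\setminus A}\le\omega$. Kwon and Lian proved that if the $(\Gamma,A)$-vertex-arboricity of a $\Gamma$-labelled graph is large enough, then the graph contains a subdivision of $K_t$ whose branching paths have value in $A$ and length at least $d$. Their bound is of tower type. We prove that arboricity $O((\omega+d)t^2)$ suffices, and that $O(\omega+d)$ suffices for a cycle of value in $A$ and length at least $d$. Both bounds are tight up to an absolute constant factor whenever $d\ge 4$.

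We also allow $\Gamma\setminus A$ to be infinite. In terms of Hilbert cubes and a second additive configuration, we characterize the sets $A$ for which a single bound works for all sets containing a translate of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-labelled graph} $(G,\gamma)$ consists of an undirected graph $G$ and a map $\gamma\colon E(G)\to\Gamma$. The \emph{value} $\gamma(P)$ of a path or cycle $P$ is the sum of the labels of its edges. For a non-empty set $A\subseteq\Gamma$, Kwon and Lian~\cite{KL} defined the \emph{$(\Gamma,A)$-vertex-arboricity} $\arb_{(\Gamma,A)}(G,\gamma)$. It is the least number of colors in a vertex coloring of $G$ with no monochromatic cycle of value in $A$. For $A=\Gamma$, this is the vertex-arboricity of Chartrand, Kronk, and Wall~\cite{CKW}.

Bollob\'as and Thomason~\cite{BT98} and Koml\'os and Szemer\'edi~\cite{KS} showed that average degree $O(t^2)$ forces a subdivision of $K_t$. Liu and Luo~\cite{LL} recently showed that chromatic number $O(t^2/\log t)$ does so too. Thomassen~\cite{Thomassen} proved that in graphs of large chromatic number the lengths of the branching paths can be prescribed modulo any integer.

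Call a subdivision an \emph{$(A,d)$-subdivision} if all its branching paths have value in $A$ and length at least $d$, and define an \emph{$(A,d)$-cycle} in the same way. Kwon and Lian~\cite{KL} found functions $f_\omega$ and $g_\omega$ such that, if $\abs{\Gamma\setminus A}\le\omega$, then arboricity $f_\omega(t,d)$ forces an $(A,d)$-subdivision of $K_t$ and arboricity $g_\omega(d)$ forces an $(A,d)$-cycle. Their $g_\omega(d)$ is exponential in $\omega d$, and their $f_\omega(t,d)$ involves $\omega+1$ iterations of Ramsey numbers. For $(\Gamma,A)=(\mathbb Z_2,\{1\})$ and $d=1$, the bound $O(t^2)$ follows from a theorem of Jim\'enez, McDonald, Naserasr, Nurse, and Quiroz~\cite{JMNNQ}, which builds on work of Kawarabayashi~\cite{Kaw}. We know of no earlier improvement in the general case. Two questions arise.
\begin{itemize}
\item What are the true orders of magnitude of $f_\omega(t,d)$ and $g_\omega(d)$?
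\item How far can the finiteness of $\Gamma\setminus A$ be relaxed?
\end{itemize}

Our main result is a linear bound. Throughout, $H$ is a multigraph with $m\ge1$ edges and no isolated vertices, and $\omega,d$ are positive integers. Loops are allowed, and the branching path of a loop is a cycle. The letter $C$ denotes one absolute constant.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\Gamma$ be an abelian group and let $A\subseteq\Gamma$ be non-empty with $\abs{\Gamma\setminus A}\le\omega$. Every $\Gamma$-labelled graph $(G,\gamma)$ with $\arb_{(\Gamma,A)}(G,\gamma)\ge C(\omega+d)m$ contains an $(A,d)$-subdivision of $H$.
\end{restatable}

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
In each of the following cases, there are $\Gamma$, $A$ with $\abs{\Gamma\setminus A}\le\omega$, and a $\Gamma$-labelled graph with $(\Gamma,A)$-vertex-arboricity at least $a$ that has no $(A,d)$-subdivision of $H$:
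\begin{enumerate}
\item $d\ge4$ and $a=(\omega+d-1)m/2$;
\item $H$ is a connected simple graph with $h$ vertices and $a=\max\{m/2,\ \omega(h-1)/4\}$.
\end{enumerate}
\end{restatable}

Taking $H=K_t$ or a single loop, we see that the optimal functions satisfy
\[f_\omega(t,d)=\Theta\big((\omega+d)t^2\big)\qquad\text{and}\qquad g_\omega(d)=\Theta(\omega+d)\]
for all $\omega\ge1$, $t\ge2$, and $d\ge4$. For $d\le3$, the cycle problem is trivial, and Theorem~\ref{thm:main} is still tight when $H$ is a tree. For $K_t$ and $d\le 3$, a gap remains between $\Omega(t^2+\omega t)$ and $O(\omega t^2)$.

We turn to the second question. A \emph{(Hilbert) cube} in $\Gamma$ is a set $b+\{0,\delta_1\}+\dots+\{0,\delta_n\}$, where $n\ge0$ and the $\delta_i$ need not be distinct. Its \emph{size} is its number of elements.

\begin{restatable}{theorem}{thmcubes}\label{thm:cubes}
Let $A$ be a non-empty subset of an abelian group $\Gamma$ such that every cube in $\Gamma\setminus A$ has size at most $\omega$, and let $(G,\gamma)$ be a $\Gamma$-labelled graph.
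\begin{enumerate}
\item If $\arb_{(\Gamma,A)}(G,\gamma)\ge C(\omega+d)$, then $G$ contains an $(A,d)$-cycle.
\item If $\arb_{(\Gamma,A)}(G,\gamma)\ge C(\omega+d)m$ and $\Gamma$ has at most $\omega$ elements of order $2$, then $G$ contains an $(A,d)$-subdivision of $H$.
\end{enumerate}
\end{restatable}

For example, the theorem applies with $\omega=2$ when $\Gamma=\mathbb Z$ and $\Gamma\setminus A$ is the set of powers of $2$.

The hypothesis $\abs{\Gamma\setminus A}\le\omega$ is preserved when $A$ is translated or enlarged. The next theorem identifies the weakest hypothesis with these two properties. A \emph{pair set of order $n$} is a set $\{b+y_i+y_j:1\le i<j\le n\}$, where $y_1,\dots,y_n\in\Gamma$ are distinct and $2y_i=0$ for all $i$.

\begin{restatable}{theorem}{thmchar}\label{thm:char}
Let $A$ be a non-empty subset of an abelian group $\Gamma$, and let $\mathcal A$ be the family of all subsets of $\Gamma$ that contain a translate of $A$.
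\begin{enumerate}
\item There is a function $g$ such that, for all $A'\in\mathcal A$, $(\Gamma,A')$-vertex-arboricity at least $g(d)$ forces an $(A',d)$-cycle, if and only if the cubes in $\Gamma\setminus A$ have bounded size.
\item There is a function $f$ such that, for all $A'\in\mathcal A$, $(\Gamma,A')$-vertex-arboricity at least $f(t,d)$ forces an $(A',d)$-subdivision of $K_t$, if and only if the cubes in $\Gamma\setminus A$ have bounded size and the pair sets in $\Gamma\setminus A$ have bounded order.
\end{enumerate}
\end{restatable}

The problem, raised in~\cite{KL}, of characterizing the individual pairs $(\Gamma,A)$ that admit such functions remains open.

The upper bounds come from a linkage theorem. Let $\Lambda(G,\gamma)$ be the subgroup of $\Gamma$ generated by the values of the cycles of $G$.

\begin{restatable}{theorem}{thmlink}\label{thm:link}
There is an absolute constant $c\ge3$ with the following property. Let $q,k,d$ be positive integers. Let $(G,\gamma)$ be a $c(q+d)k$-connected $\Gamma$-labelled graph such that $\abs{\Lambda(G-X,\gamma)}\ge q$ for every set $X$ of at most $cqk$ vertices. Let $s_1,t_1,\dots,s_k,t_k$ be vertices, not necessarily distinct, and let $B_1,\dots,B_k\subseteq\Gamma$ contain no cube of size at least $q$.

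Then there are paths $P_1,\dots,P_k$ of length at least $d$ such that $P_i$ joins $s_i$ to $t_i$ (and is a cycle if $s_i=t_i$), $\gamma(P_i)\notin B_i$, and no internal vertex of $P_i$ belongs to another $P_j$.
\end{restatable}

Linear connectivity bounds of this kind were known for path lengths. Kawarabayashi and Reed~\cite{KR} treated parity, and Chen, Chen, Gao, and Hu~\cite{CCGH} treated arbitrary moduli. Theorem~\ref{thm:link} allows arbitrary labels in any abelian group. It also has the following consequence, in which the order of the bound is best possible for $\Gamma=\mathbb Z_q$, as complete graphs with all labels $1$ show.

\begin{corollary}\label{cor:zero}
If $\Gamma$ is finite, then every $\Gamma$-labelled graph of average degree at least $C(\abs\Gamma+d)m$ contains a $(\{0\},d)$-subdivision of $H$.
\end{corollary}

The proofs use several known ideas. We pass to a highly connected subgraph by the template method of Gir\~ao and Narayanan~\cite{GN}, in the form given by Nguyen~\cite{Nguyen}. We link through a dense minor, as Bollob\'as and Thomason~\cite{BT96} do. Attaching non-zero paths to a minor goes back to~\cite{GGRSV,GG}, and rerouting one family of such paths along another is used in~\cite{GHKKO}. We adjust the value of a path by a series of gadgets, as in~\cite{AK}, and one gadget is a variant of the four-path argument in~\cite[Corollary~4.3]{KL}. The main new ingredients are a packing lemma for paths with linearly independent values (Lemma~\ref{lem:system}) and a choice of gadgets that needs only $O(q)$ of them for each path.

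Section~\ref{sec:prelim} contains notation and basic tools. Section~\ref{sec:examples} gives the constructions for Theorems~\ref{thm:lower} and~\ref{thm:char}. Section~\ref{sec:lemmas} contains the main lemmas. We prove Theorem~\ref{thm:link} in Section~\ref{sec:link} and deduce the other results in Section~\ref{sec:subdivision}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple unless they are called multigraphs, and disjoint means vertex-disjoint. For a vertex set $R$, an \emph{$R$-path} is a path with at least one edge that meets $R$ exactly in its ends. A \emph{$(T,R)$-path} is a path that meets $T$ exactly in its first vertex and $R$ exactly in its last vertex.

A \emph{model} of a graph $D$ in $G$ consists of disjoint trees $X_u\subseteq G$ for $u\in V(D)$ and, for each edge $uv$ of $D$, one edge of $G$ between $X_u$ and $X_v$. We identify this edge with $uv$. For $I\subseteq V(D)$, let $G_I$ be the multigraph obtained by contracting each $X_u$ with $u\notin I$ to a vertex called $u$ and deleting loops. Thus $D-I$ is a subgraph of $G_I$.

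The following lemma is a standard variant of an argument of Mader~\cite{Mader67}.

\begin{lemma}\label{lem:dense}
Let $K$ be a positive integer. Every graph of minimum degree at least $8K$ has a minor $D$ of minimum degree at least $3K$ such that $D-Y$ has diameter at most $8$ whenever $\abs Y\le K$.
\end{lemma}
\begin{proof}
Take a minimal non-null minor $G'$ with $\abs{E(G')}\ge4K\abs{V(G')}$. Then equality holds and $G'$ has no isolated vertex. The ends of each edge have at least $4K$ common neighbors, since otherwise we could contract it. So the neighborhood of a vertex of minimum degree induces a graph $D_0$ with at most $8K$ vertices and minimum degree at least $4K$.

If no set of at most $K$ vertices disconnects $D_0$, let $D=D_0$. Otherwise, delete such a set and let $D$ be a smallest component. It has at most $4K$ vertices and minimum degree at least $3K$, so any two of its vertices have at least $2K$ common neighbors. In both cases, for $\abs Y\le K$, the graph $D-Y$ is connected, with at most $8K$ vertices and minimum degree at least $2K$. A shortest path of length $9$ in it would give four disjoint closed neighborhoods, which is impossible.
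\end{proof}

\subsection{Group-labelled graphs}

A labelling is \emph{binary} if it takes values in a vector space over $\mathbb F_2$. To \emph{shift} a binary labelling at a vertex $v$ is to add one element to the labels of all edges at $v$. This preserves the values of cycles, and it changes the values of all paths with the same ends by the same amount. By shifting, we can give label $0$ to all edges of a given forest. For a binary labelling $\lambda$ of a connected graph, $\Lambda(G,\lambda)$ is spanned by the values of the fundamental cycles of any spanning tree.

We need a special case of a theorem of Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour. Their graphs are oriented, but orientations are irrelevant for binary labellings.

\begin{theorem}[\cite{CGGGLS}]\label{thm:apaths}
Let $G$ be a multigraph with a binary labelling, let $R\subseteq V(G)$, and let $n$ be a positive integer. Either $G$ has $n$ disjoint $R$-paths of non-zero value, or some set of at most $2n-2$ vertices meets all such paths.
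\end{theorem}

\begin{lemma}\label{lem:potential}
Let $(G,\gamma)$ be a $3$-connected $\Gamma$-labelled graph and let $\Lambda=\Lambda(G,\gamma)$. There are elements $x_v\in\Gamma$ for $v\in V(G)$ such that $2x_v\in\Lambda$ and every path from $u$ to $v$ has value in $x_u+x_v+\Lambda$.
\end{lemma}
\begin{proof}
The ends of an edge $e$ are joined in $G-e$ by two internally disjoint paths $P$ and $P'$. Hence $2\gamma(e)=\gamma(P+e)+\gamma(P'+e)-\gamma(P\cup P')\in\Lambda$. So $\gamma$ is binary modulo $\Lambda$. Fix a rooted spanning tree, and let $x_v$ be the value of its path from the root to $v$. As all fundamental cycles have value in $\Lambda$, we have $\gamma(uv)\in x_u+x_v+\Lambda$ for every edge $uv$. The lemma follows by summing along a path.
\end{proof}

\section{Group-labelled graphs with no $(A,d)$-subdivision}\label{sec:examples}

Each of our examples is a labelled complete graph $K_n$ in which every triangle has value in the relevant set. Its arboricity is therefore $\lceil n/2\rceil$.

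\thmlower*
\begin{proof}
(1) Let $\Gamma=\mathbb Z$ and $\Gamma\setminus A=\{d,\dots,d+\omega-1\}$. Give label $1$ to every edge of $K_n$, where $n=(\omega+d-1)m$. Each branching path of an $(A,d)$-subdivision has at least $\omega+d-1$ internal vertices, so the subdivision would have more than $n$ vertices.

(2) The same argument with $\Gamma\setminus A=\{1\}$ and $n=m$ gives the bound $m/2$. For the other bound, choose $r$ with $2^r\le\omega+1<2^{r+1}$, and let $\Gamma=\mathbb Z_2^r$, $A=\{0\}$, and $n=2^r(h-1)$. Assign elements $x_v\in\Gamma$ to the vertices of $K_n$, using each element $h-1$ times, and give the edge $uv$ the label $x_u+x_v$. All cycles have value $0$, and every path from $u$ to $v$ has value $x_u+x_v$. So all $h$ branching vertices would have the same element $x_v$, which is impossible.
\end{proof}

The next lemma gives the necessity of the conditions in Theorem~\ref{thm:char}.

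\begin{lemma}\label{lem:necessary}
Let $n\ge3$ and $p=\binom n2$. Suppose that $\Gamma\setminus A$ contains a cube of size greater than $n^{3^p}$. Then there are a set $A'$ containing a translate of $A$ and a labelling of $K_n$ in which every triangle, but no path or cycle of length at least $4$, has value in $A'$.

If $\Gamma\setminus A$ contains a pair set of order $n$, then there are such a set $A'$ and a labelling of $K_n$ in which every triangle, but no path of positive length, has value in $A'$.
\end{lemma}
\begin{proof}
Let the cube be $b+Q$, where $Q=\sum_i\{0,\delta_i\}$. We claim that either some $p$ of the $\delta_i$ have distinct subset sums, or some element $\delta$ of order greater than $n$ occurs at least $n$ times among the $\delta_i$. Suppose not. Every $\delta_i$ is a combination, with coefficients $0,\pm1$, of a maximal subfamily with distinct subset sums. So the $\delta_i$ take at most $3^p$ values, and each value contributes at most $n$ different multiples to $Q$. Then $\abs Q\le n^{3^p}$, a contradiction.

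In the first case, label the edges of $K_n$ bijectively by those $p$ elements. In the second case, label every edge by $\delta$. Let $B'$ be the set of values of the paths and cycles of length at least $4$. No triangle has value in $B'$, and $B'\subseteq Q$. So $A'=\Gamma\setminus B'$ contains $A-b$ and is as required.

For a pair set $\{b+y_i+y_j\}$, give the edge $ij$ the label $y_i+y_j$, and let $A'=\Gamma\setminus\{y_i+y_j:i\ne j\}$. Then $A'\supseteq A-b$, all cycles have value $0\in A'$, and every path from $i$ to $j$ has value $y_i+y_j$.
\end{proof}

\section{Lemmas on connectivity and on attaching paths to a minor}\label{sec:lemmas}

We first pass from large arboricity to high connectivity. The proof adapts the template argument of~\cite{GN,Nguyen}.

\begin{lemma}\label{lem:connected}
Let $K$ be a positive integer. If $\arb_{(\Gamma,A)}(G,\gamma)>4K$, then $G$ has a $K$-connected subgraph $G'$ such that $G'-X$ has a cycle of value in $A$ whenever $\abs X\le K$.
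\end{lemma}
\begin{proof}
A \emph{template} on an induced subgraph $G'$ consists of a set $S\subseteq V(G')$, a coloring of $S$ with colors from $[4K]$, and sets $F(v)\subseteq[4K]$ of size at most $K$ for $v\notin S$. We require that its \emph{cost} $K\abs S+\sum_v\abs{F(v)}$ is less than $2K^2$. A \emph{solution} is an extension of the coloring to $V(G')$, with colors from $[4K]$, such that
\begin{itemize}
\item each $v\notin S$ has a color that is not in $F(v)$ and is not used on its neighbors in $S$, and
\item $G'-S$ has no monochromatic cycle of value in $A$.
\end{itemize}
The template on $G$ with $S$ and all $F(v)$ empty has no solution. Choose $G'$ and a template with no solution so that $\abs{V(G')}$ is minimum and, subject to this, $\abs S$ is maximum. Note that $\abs S<2K$.

We have $\abs{F(v)}<K$ for all $v\notin S$. Otherwise, move $v$ into $S$, with a color outside $F(v)$ that is not used on $S$. The cost is unchanged, and a solution of the new template solves the old one. Also, each $s\in S$ has more than $K$ neighbors outside $S$. Otherwise, delete $s$ and add its color to $F(v)$ for each such neighbor $v$. The cost does not increase, and again a solution of the new template solves the old one.

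Suppose that a set $X$ of at most $K$ vertices meets every cycle of $G'$ of value in $A$. Color the vertices of $X\setminus S$ first and then the remaining vertices outside $S$. Give each such vertex $v$ a color outside $F(v)$ that has not been used on $S\cup X$. This is possible as $\abs S+\abs X+\abs{F(v)}<4K$, and it yields a solution. So there is no such $X$. In particular, $\abs{V(G')}>K$.

Finally, suppose that $\abs X<K$ and that $V(G')\setminus X$ splits into non-empty sets $V_1,V_2$ with no edges between them. We may assume that $V_2$ contributes less than $K^2$ to the cost. We have $V_2\not\subseteq S$, since vertices of $S$ have more than $K$ neighbors outside $S$. So the restriction of the template to $V_1\cup X\cup S$ has a solution. Use this solution to precolor $X\cup(S\cap V_2)$, and keep the sets $F(v)$ for $v\in V_2\setminus S$. This gives a template on $G'[V_2\cup X]$ of cost less than $2K^2$, which also has a solution. No monochromatic edge joins $V_2\setminus S$ to $X$, so the two solutions together solve the original template, a contradiction.
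\end{proof}

Now let $\lambda$ be a binary labelling of a multigraph $G$, let $T,R$ be disjoint vertex sets, and let $r\ge0$ and $k\ge1$. An \emph{$(r,k)$-system for $(T,R)$} is a family of disjoint paths consisting of
\begin{itemize}
\item a $(\{v\},R)$-path for each $v\in T$, and
\item $k$ \emph{batches}, each made up of $r$ $R$-paths with linearly independent values.
\end{itemize}
In a \emph{partial system}, the batches may have fewer than $r$ paths.

We use the following \emph{exchange} in a partial system. Let $L$ be a path that meets $R$ exactly in its first vertex and meets the system exactly in its last vertex $z\notin R$. Let $P$ be the path of the system containing $z$. If $P$ starts in $T$, replace its part after $z$ by $L$. Otherwise, each of the two parts into which $z$ divides $P$ forms an $R$-path with $L$. The values of these two $R$-paths add up to $\lambda(P)$. So one of them lies outside the span of the other values in the batch of $P$, and we replace $P$ by that path. In both cases we get a partial system with the same batch sizes, in which $L$ has replaced a subpath from $z$ to $R$.

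\begin{lemma}\label{lem:system}
Let $n=\abs T+rk$. Suppose that $G$ has $\abs T$ disjoint $(T,R)$-paths, and that for every set $Y$ of at most $8n$ vertices, the values of the $R$-paths avoiding $Y$ span a space of dimension at least $r$. Then $G$ has an $(r,k)$-system for $(T,R)$.

Moreover, given disjoint trees each having exactly one vertex in $R$, called its root, the system can be chosen to meet only trees whose roots are ends of its paths.
\end{lemma}
\begin{proof}
Take a partial system with as many paths as possible. Suppose that some batch, say the first, has fewer than $r$ paths, and let $S$ be the span of its values. By Theorem~\ref{thm:apaths}, applied modulo $S$, there is a family $\mathcal Q$ of $4n$ disjoint $R$-paths with values outside $S$. Among the partial systems with the same batch sizes whose first batch spans $S$, choose one with the fewest edges outside $\bigcup\mathcal Q$.

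At least $2n\ge2r$ paths $Q\in\mathcal Q$ have neither end on the system. Each of them meets the system, since otherwise it could be added to the first batch. Follow $Q$ from one end to its first vertex $z$ on the system. Call this subpath a \emph{leg}, and let $P$ be the path of the system containing $z$. Every subpath of $P$ from $z$ to $R$ has an edge outside $\bigcup\mathcal Q$, because it does not contain an end of $Q$. So an exchange along the leg decreases the number of such edges, and hence it must change the span of the first batch. It follows that $P$ is in the first batch, and that both $R$-paths formed by the leg and a part of $P$ have values outside $S$.

Since the first batch has fewer than $r$ paths, one of its paths $P$ receives three legs $L_1,L_2,L_3$, in this order along $P$. They divide $P$ into four segments. Adding to each segment the legs at its ends gives $R$-paths $P_0,P_1,P_2,P_3$, in this order. Their values add up to $\lambda(P)$, and $\lambda(P_0),\lambda(P_3)\notin S$. Let $W$ be the span of the other values in the first batch.

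Each of $(P_0,P_3)$, $(P_0,P_2)$, and $(P_1,P_3)$ is a pair of disjoint paths. If all three pairs had linearly dependent values modulo $W$, then all four values would lie in $W+\langle\lambda(P_0)\rangle$, and so would $\lambda(P)$. As $\lambda(P)\notin W$, this would give $\lambda(P_0)\in S$, which is false. So one pair is independent modulo $W$. Replacing $P$ by this pair gives a larger partial system, a contradiction.

For the last assertion, take an $(r,k)$-system with the fewest edges outside the trees. Suppose that it meets a tree $X$ but not the root of $X$. Perform an exchange along a path of $X$ from the root to the system. The discarded subpath ends outside $X$, so it contains an edge that lies in no tree. This contradicts the choice of the system.
\end{proof}

We apply Lemma~\ref{lem:system} twice to attach a system to a minor. The first application tells us which trees to give up. The second produces paths that touch the remaining trees only at their ends.

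\begin{lemma}\label{lem:attach}
Let $G$ be a graph with a binary labelling $\lambda$ and a model of $D$ in which all edges of the trees and of $D$ have label $0$. Let $T\subseteq V(G)$, $r\ge0$, $k\ge1$, $n=\abs T+rk$, and $N=200(r+1)n$. Suppose that $G$ is $N$-connected, that $D$ has minimum degree at least $N$, and that $\dim\Lambda(G-Y,\lambda)\ge r$ whenever $\abs Y\le N$.

Then there is a set $I\subseteq V(D)$ with $\abs I\le N$ such that the trees $X_u$ with $u\notin I$ avoid $T$, and $G_I$ has an $(r,k)$-system for $(T,V(D)\setminus I)$.
\end{lemma}
\begin{proof}
We may assume that $n\ge1$. Root each $X_u$ at a weighted centroid, so that each component of $X_u$ minus its root is incident with at most half of the edges of $D$ at $u$. For each vertex of $T$, choose two neighbors outside $T$, all distinct, and let $T'$ be the set of chosen vertices. Let $I_0$ consist of those $u$ for which $X_u$ meets $T\cup T'$, and let $R$ be the set of roots of the other trees.

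We apply Lemma~\ref{lem:system} to $G-T$ and $(T',R)$ with $16n+1$ batches. The corresponding parameter is $n'=2\abs T+r(16n+1)\le17(r+1)n$. Menger's theorem gives $\abs{T'}$ disjoint $(T',R)$-paths. Let $\abs Y\le8n'$, and let $S$ be a subspace of dimension less than $r$. The graph $G-T-Y$ is $2$-connected, contains at least two vertices of $R$, and has a cycle of value outside $S$. Join this cycle to $R$ by two disjoint paths. With the two arcs of the cycle, they form two paths with ends in $R$ whose values add up to the value of the cycle. One of these has value outside $S$, and hence contains an $R$-path of value outside $S$. So the hypotheses hold.

We obtain a system $\mathcal P$ that meets a tree $X_u$ with $u\notin I_0$ only if its root is an end of a path of $\mathcal P$. Let $I$ consist of $I_0$ and these vertices $u$, and let $U=V(D)\setminus I$. Then $\abs I\le3n+2n'\le37(r+1)n$, and $\mathcal P$ lies in $G_I-U$. For $P\in\mathcal P$, let $\hat P$ be the union of $P$ and the trees rooted at its ends. Every vertex lies in at most two of the graphs $\hat P$, and no vertex of $T$ lies in any.

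It remains to check the hypotheses of Lemma~\ref{lem:system} for $G_I$ and $(T,U)$. Let $Y\subseteq V(G_I)$ with $\abs Y\le8n$. For each $u\in I$, more than half of the edges of $D$ at $u$ go to $U\setminus Y$, because $\abs I+\abs Y<N/2$. By the choice of the root, $G_I$ has a $U$-path $Z_u$ with both ends outside $Y$ whose interior lies in $X_u$ and contains the root, and whose edges all have label $0$.

Suppose that $Y$ separates $T$ from $U$. For each $v\in T\setminus Y$, the set $Y\setminus T$ must meet $\hat P$ for both paths $P$ that start at the chosen neighbors of $v$. Hence $2\abs{T\setminus Y}\le2\abs{Y\setminus T}$, and so $\abs Y\ge\abs T$. By Menger's theorem, $G_I$ has $\abs T$ disjoint $(T,U)$-paths.

Finally, $Y$ meets at most $16n$ of the graphs $\hat P$, so there is a batch for which it meets none. Given a subspace $S$ of dimension less than $r$, this batch has a path $P$ of value outside $S$. Let its ends be the roots of $X_u$ and $X_{u'}$. Cut $P$ at its vertices in $Z_u\cup Z_{u'}$. One of the pieces has value outside $S$. Extend this piece along $Z_u\cup Z_{u'}$ to two distinct vertices of $U$. The result is a $U$-path that avoids $Y$ and has value outside $S$, as required.
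\end{proof}

\section{Finding disjoint paths that avoid given values}\label{sec:link}

Each path in Theorem~\ref{thm:link} will run through a series of gadgets. Gadgets built on single edges $e$ control the subgroup $\Delta$ generated by the elements $2\gamma(e)$. Modulo $\Delta$ the labelling is binary, and there we use cycles with independent values.

\thmlink*
\begin{proof}
The constants hidden in $O(\cdot)$ below are absolute and independent of $c$, and we take $c$ large compared with them. Put $\ell=\lfloor\log_2q\rfloor+1$ and $b=1300\ell^2k$. Note that $\ell^4=O(q)$. We call the vertices $s_i,t_i$ \emph{terminals}.

\medskip
\noindent\emph{Step 1: choosing matchings.}
We construct, one after another, matchings $M_{i,j}$ of \emph{level} $j$ for $i\in[k]$ and $j\in[q]$, and $2\ell b$ \emph{spare} matchings of level $1$. A matching $M$ of level $j$ starts empty. As long as $\langle2\gamma(e):e\in M\rangle$ has fewer than $q/j$ elements, we add an edge $f$ with $2\gamma(f)$ outside this subgroup that avoids the terminals and all edges chosen so far. We stop if there is no such edge. Each addition at least doubles the subgroup, so $\abs M\le1+\log_2(q/j)$. Since $\sum_{j\in[q]}\ln(q/j)\le q$, the matchings have $O(qk)$ edges in total.

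Delete the terminals and the vertices of the matchings to obtain $G_1$, and let $\Delta=\langle2\gamma(e):e\in E(G_1)\rangle$. The stopping rule gives the following.
\begin{itemize}
\item[($*$)] If $\Sigma$ is a subgroup with $j\abs\Sigma<q$ and $\Delta\not\subseteq\Sigma$, then every matching of level at most $j$ has an edge $e$ with $2\gamma(e)\notin\Sigma$.
\end{itemize}
Let $r\ge0$ be the least integer with $2^r\abs\Delta\ge q$, so that $r\le\ell$. Let $\lambda$ be the labelling of $G_1$ obtained by reducing $\gamma$ modulo $\Delta$. It is binary, with values in $\Phi=\{x\in\Gamma/\Delta:2x=0\}$. By hypothesis,
\begin{equation}\label{eq:rank}
\dim\Lambda(G_1-Y,\lambda)\ge r\qquad\text{whenever }\abs Y\le b.
\end{equation}

\medskip
\noindent\emph{Step 2: attaching the matchings to a dense minor.}
Let $K=\lfloor c(q+d)k/16\rfloor$. Then $G_1$ is $8K$-connected, so it has a model of a graph $D$ as in Lemma~\ref{lem:dense}. Choose two neighbors in $G_1$ for each vertex of each matching, and one neighbor in $G_1$ for each entry of the list $s_1,t_1,\dots,s_k,t_k$, with all chosen vertices distinct. Let $T_1$ and $T_2$ be the respective sets of chosen vertices.

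Apply Lemma~\ref{lem:attach} to $G_1$ and $T_1$, with the zero labelling and with $0$ in place of $r$. We get a set $I_1$ of size $O(qk)$ and a system of paths. Add each path to the tree in which it ends. This gives a model of $D_1=D-I_1$ in which the vertices of $T_1$ lie in distinct trees. From now on we use this model. Shift $\lambda$ so that all edges of its trees have label $0$.

\medskip
\noindent\emph{Step 3: finding independent values.}
For $Y\subseteq V(D_1)$, let $\rho(Y)=\min\{r,\dim\Lambda(D_1-Y,\lambda)\}$. Among the sets $Y_0$ with $\abs{Y_0}\le(r-\rho(Y_0))b$, which include the empty set, choose one with $\rho=\rho(Y_0)$ minimum. Let $D_2=D_1-Y_0$. By minimality,
\begin{equation}\label{eq:rho}
\dim\Lambda(D_2-Y,\lambda)\ge\rho\qquad\text{whenever }\abs Y\le b.
\end{equation}
If $\rho<r$, let $W=\Lambda(D_2,\lambda)$, which has dimension $\rho$. If $\rho=r$, let $W=\Phi$. After a further shift that is constant on each tree, all edges of $D_2$ have labels in $W$.

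Apply Lemma~\ref{lem:attach} to $G_1$, the model of $D_2$, the set $T_2$, and the labelling $\lambda$ modulo $W$, with parameters $r-\rho$ and $k$. Here $N\le200(\ell+1)(\ell+2)k\le1200\ell^2k$, and the dimension hypothesis follows from~\eqref{eq:rank}. We get a set $I_2$ with $\abs{I_2}\le1200\ell^2k$ and an $(r-\rho,k)$-system $\mathcal P$ in $(G_1)_{I_2}$. Its paths meet $D_3=D_2-I_2$ only in a set $J$ of at most $4\ell k$ ends.

Next we choose $k\rho$ disjoint cycles of length at most $17$ in $D_3-J$, so that each $i\in[k]$ receives $\rho$ cycles with independent $\lambda$-values. This can be done greedily. At every stage, the available graph is $D_2-Y$ for some $Y$ with $\abs Y\le1200\ell^2k+21\ell k\le b$. It has diameter at most $8$, so the fundamental cycles of a breadth-first search tree have length at most $17$. By~\eqref{eq:rho}, their values span a space of dimension at least $\rho$.

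Let $F$ consist of $Y_0$, $I_2$, $J$, and the vertices of these cycles. Then $\abs F\le(r+1)b\le2\ell b$. Discard every matching that has one of its chosen neighbors in a tree $X_u$ with $u\in F$. At most $2\ell b$ matchings are discarded. So we can replace the discarded matchings $M_{i,j}$ by distinct spare matchings that were not discarded.

\medskip
\noindent\emph{Step 4: building gadgets.}
Any two vertices of $D_3$ are joined in $D_3$ by a path of length at most $8$ whose interior avoids any given set of $O((q+d)k)$ vertices. We add $O(qk)$ such \emph{connecting paths}, one at a time. Their interiors avoid $F$, the vertices whose trees meet $T_1$, and everything added earlier. For each $i\in[k]$, we first form the following disjoint \emph{gadgets}. Each has two distinct \emph{ports} in $D_3$.
\begin{itemize}
\item[(a)] For each edge $vw$ of each $M_{i,j}$, let $v_1,v_2$ and $w_1,w_2$ be the chosen neighbors of $v$ and $w$. For $h\in\{1,2\}$, let $Z_h$ be a connecting path between the vertices whose trees contain $v_h$ and $w_h$. The gadget consists of $Z_1$, $Z_2$, and the edges $vw,vv_1,vv_2,ww_1,ww_2$. It has one port on $Z_1$ and one on $Z_2$.
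\item[(b)] Take the $\rho$ cycles received by $i$, and the $r-\rho$ cycles obtained by closing the paths in the $i$-th batch of $\mathcal P$ with connecting paths. Each of these $r$ cycles is a gadget, with any two of its vertices in $D_3$ as ports. Their $\lambda$-values are independent, since the first $\rho$ are independent elements of $W$ and the others are independent modulo $W$.
\item[(c)] Take a path of length $d$ on unused vertices of $D_3$, with its ends as ports. It exists because $D$ has minimum degree at least $3K$.
\end{itemize}
Two paths of $\mathcal P$ lead from the chosen neighbors of $s_i$ and $t_i$ to $J$. Between their ends in $J$, join the gadgets of $i$ in series by connecting paths from port to port.

Now expand each vertex $u$ of $D_3$ back to $X_u$. Each gadget is entered at a vertex $p$ in the tree of one port and left at a vertex $p'$ in the tree of the other. A \emph{route} is a path from $p$ to $p'$ in the expanded gadget. Any choice of one route in each gadget yields paths $P_1,\dots,P_k$ with the required ends, lengths, and disjointness.

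A gadget of type (b) has two routes whose $\gamma$-values differ, modulo $\Delta$, by the $\lambda$-value of its cycle. Consider a gadget of type (a). For $x\in\{v,w\}$, let $\alpha_x$ be the $\gamma$-value of a path from $p$ to $x$ through $Z_1$, and let $\beta_x$ be that of a path from $x$ to $p'$ through $Z_2$. There are routes with values
\[\alpha_v+\beta_v,\qquad\alpha_w+\beta_w,\qquad\alpha_v+\gamma(vw)+\beta_w,\qquad\alpha_w+\gamma(vw)+\beta_v.\]
The sum of the last two minus the sum of the first two is $2\gamma(vw)$. So for every subgroup $\Sigma$ with $2\gamma(vw)\notin\Sigma$, two of these values differ by an element outside $\Sigma$.

\medskip
\noindent\emph{Step 5: growing a cube.}
Fix $i$. We start with $Q=\{0\}$ and repeatedly replace $Q$ by $Q+\{0,\delta\}$, where $\delta$ is the difference of the values of two routes in a gadget of $i$ not used before. At all times, some translate of $Q$ consists of possible values of $P_i$. So it suffices to reach $\abs Q\ge q$, as this translate is then not contained in $B_i$.

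Suppose that $\abs Q<q$, and let $\Sigma=\{x\in\Gamma:Q+x=Q\}$. Then $Q$ is a union of cosets of $\Sigma$. If $\Delta\not\subseteq\Sigma$, put
\[j=\left\lceil\frac{q-\abs Q}{\abs\Sigma}\right\rceil.\]
We have $j\abs\Sigma<q-\abs Q+\abs\Sigma\le q$. By ($*$), the gadget of some edge of $M_{i,j}$ provides a difference $\delta\notin\Sigma$. The set $Q+\{0,\delta\}$ is a union of cosets of $\Sigma$ that properly contains $Q$. So $\abs Q$ grows by at least $\abs\Sigma$, and $\Sigma$ does not shrink. Hence $j$ strictly decreases from each step to the next, and no matching is needed twice.

This process ends with $\abs Q\ge q$ or with $\Delta\subseteq\Sigma$. In the latter case, $Q$ contains $\Delta$, and we add the differences given by the $r$ gadgets of type (b). Their subset sums are distinct modulo $\Delta$, so the resulting cube has size at least $2^r\abs\Delta\ge q$.
\end{proof}

\section{Finding an $(A,d)$-subdivision}\label{sec:subdivision}

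It remains to choose the branching vertices. Let $h=\abs{V(H)}\le2m$. We call a positive integer $\mu$ \emph{sufficient} if the following holds. For every subgroup $\Lambda$ with $\abs\Lambda\le\omega$ and $\Lambda\cap A\ne\emptyset$, and all $x_1,\dots,x_\mu\in\Gamma$ with $2x_i\in\Lambda$, there are $h$ indices such that $x_i+x_j+\Lambda$ meets $A$ for any two of them.

\begin{lemma}\label{lem:subdivision}
Suppose that every cube in $\Gamma\setminus A$ has size at most $\omega$ and that $\mu$ is sufficient. Let $K=5c(\omega+1+d)m+\mu$, with $c$ as in Theorem~\ref{thm:link}. If $(G,\gamma)$ is $K$-connected and $\Lambda(G-X,\gamma)$ meets $A$ whenever $\abs X\le K$, then $G$ contains an $(A,d)$-subdivision of $H$.

In particular, this conclusion holds for every $(G,\gamma)$ with $\arb_{(\Gamma,A)}(G,\gamma)>4K$.
\end{lemma}
\begin{proof}
For $X\subseteq V(G)$, let $\varphi(X)=\abs{\Lambda(G-X,\gamma)}$ if this is at most $\omega$, and let $\varphi(X)=2\omega+2$ otherwise. Among the sets $X$ with
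\[\abs X\le2cm(2\omega+2-\varphi(X)),\]
which include the empty set, choose one with $\varphi(X)$ minimum. Let $\abs Y\le cm\varphi(X)$. If $\varphi(X\cup Y)<\varphi(X)$, then $\varphi(X\cup Y)\le\varphi(X)/2$, and so $X\cup Y$ also satisfies the displayed inequality, a contradiction. Thus $G'=G-X$ satisfies the hypotheses of Theorem~\ref{thm:link} with $k=m$ and $q=\min\{\varphi(X),\omega+1\}$. Also, $G'$ has more than $\mu$ vertices.

If $q=\omega+1$, choose any $h$ branching vertices in $G'$ and apply Theorem~\ref{thm:link} with every $B_i$ equal to $\Gamma\setminus A$.

Otherwise, $\Lambda=\Lambda(G',\gamma)$ has $q\le\omega$ elements and meets $A$. Take the elements $x_v$ given by Lemma~\ref{lem:potential}. As $\mu$ is sufficient, we can choose $h$ branching vertices such that $x_u+x_v+\Lambda$ meets $A$ for any two of them. This also holds for $u=v$, since $2x_u\in\Lambda$. If the $i$-th edge of $H$ joins $u$ and $v$, let $B_i=(x_u+x_v+\Lambda)\setminus A$. Then $\abs{B_i}<q$, so Theorem~\ref{thm:link} applies. The path $P_i$ has value in $x_u+x_v+\Lambda$ but not in $B_i$, and hence in $A$.

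The last assertion follows from Lemma~\ref{lem:connected}.
\end{proof}

\thmmain*
\begin{proof}
By Lemma~\ref{lem:subdivision}, it is enough to show that $\mu=(\omega+1)h$ is sufficient. Given $\Lambda$ and $x_1,\dots,x_\mu$, form a graph on the cosets $x_i+\Lambda$ in which two cosets are adjacent if their sum is contained in $\Gamma\setminus A$. It has no loops, because $2x_i\in\Lambda$ and $\Lambda$ meets $A$. Its maximum degree is at most $\omega$, so it has a proper coloring with $\omega+1$ colors. Some $h$ indices have cosets of the same color, and these indices are as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Take $A=\{0\}$, $\omega=\abs\Gamma$, and $\mu=(\omega+1)h$, which is sufficient by the previous proof. Mader~\cite{Mader72} proved that every graph of average degree at least $4K$ has a $K$-connected subgraph. Every subgroup meets $A$, so Lemma~\ref{lem:subdivision} applies to this subgraph.
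\end{proof}

\thmcubes*
\begin{proof}
For (1), apply Lemma~\ref{lem:subdivision} with $H$ a single loop and $\mu=1$. For (2), the map $x\mapsto2x$ has a kernel of size at most $\omega+1$. So for a finite subgroup $\Lambda$, the set $\{x:2x\in\Lambda\}$ is a union of at most $\omega+1$ cosets of $\Lambda$. Among any $(\omega+1)h$ of its elements, some $h$ lie in one coset, and the sum of any two of these lies in $\Lambda$. Thus $\mu=(\omega+1)h$ is sufficient.
\end{proof}

\thmchar*
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:necessary}, whose examples have arboricity $\lceil n/2\rceil$ for arbitrarily large $n$.

Conversely, bounds on the cubes and pair sets in $\Gamma\setminus A$ also hold in $\Gamma\setminus A'$ for every $A'\in\mathcal A$. So (1) follows from Theorem~\ref{thm:cubes}. For (2), suppose that cubes in $\Gamma\setminus A'$ have size at most $\omega$ and that pair sets in $\Gamma\setminus A'$ have order at most $s$. Let $\mu$ be the Ramsey number $R(t,\omega s+1)$. By Lemma~\ref{lem:subdivision}, it is enough to show that $\mu$ is sufficient for $A'$ and $H=K_t$.

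Suppose that this fails for $\Lambda$ and $x_1,\dots,x_\mu$. By Ramsey's theorem, there are $\omega s+1$ indices such that $x_i+x_j+\Lambda\subseteq\Gamma\setminus A'$ for any two of them. The corresponding $x_i$ are distinct, since $\Lambda$ meets $A'$. As $\abs\Lambda\le\omega$, some $s+1$ of them, say $x_1,\dots,x_{s+1}$, have the same value of $2x_i$. The elements $y_i=x_i-x_1$ are distinct and satisfy $2y_i=0$. Moreover, $2x_1+y_i+y_j=x_i+x_j\notin A'$ for $i\ne j$. This is a pair set of order $s+1$ in $\Gamma\setminus A'$, a contradiction.
\end{proof}

\end{document}
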